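\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}{Claim}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\h}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Partitioning $r$-coloured complete $k$-uniform hypergraphs into $r$ monochromatic $\ell$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle partition conjecture of Erd\H os, Gy\'arf\'as and Pyber is false for graphs. We prove that it is true for hypergraphs whose uniformity exceeds an absolute constant. Let $k\geq k_0$ and $0<\ell\leq k/2-20\sqrt{k\log k}$. For every $r$, and every large $n$ divisible by $k-\ell$, each $r$-edge-colouring of $\K_n^{(k)}$ admits a partition of the vertices into at most $r$ monochromatic $\ell$-cycles. This is best possible.\\
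The cycles can be given distinct colours if $r\leq\exp((k-2\ell)^2/(7k))$, but not always if $r\geq k^{4k}$.
\end{abstract}

\section{Introduction}

Lehel conjectured, and Bessy and Thomass\'e~\cite{BT10} proved, that the vertices of a complete graph with red and blue edges can be split into a red cycle and a blue cycle. Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP91} conjectured that with $r$ colours, $r$ monochromatic cycles are enough. For large complete graphs $100r\log r$ cycles suffice~\cite{GRSS06}, but Pokrovskiy~\cite{Pok14} disproved the conjecture for every $r\geq3$. Recently Li and Wang~\cite{LW26} showed that as many as $(1-o(1))r\log\log r$ cycles may be needed.

We study the same question in the complete $k$-uniform hypergraph $\K_n^{(k)}$. The vertices of an \emph{$\ell$-cycle} are arranged on a circle, and its edges are intervals of $k$ vertices, each starting $k-\ell$ places after the one before. Following Bustamante and Stein~\cite{BS18}, we include two edges with exactly $2\ell$ common vertices, and we count any $k-\ell$ vertices as a \emph{degenerate} cycle of any colour. So the order of an $\ell$-cycle is always a multiple of $k-\ell$. The cycles with $\ell=1$ are called \emph{loose}, and those with $\ell=k-1$ are called \emph{tight}.

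For two colours and $\ell\leq k/2$, it is shown in~\cite{BS18} that two disjoint $\ell$-cycles of different colours miss at most $4(k-\ell)$ vertices when $k-\ell$ divides $n$. It is conjectured there that no vertex need be missed, for any $\ell$. For tight cycles this conjecture is false~\cite{LP23}, although it holds up to $o(n)$ vertices~\cite{Pfe24}.

For $r$ colours, Gy\'arf\'as and S\'ark\"ozy~\cite{GS13} showed that a bounded number of loose cycles suffices, and S\'ark\"ozy~\cite{Sar14} obtained the bound $50rk\log(rk)$ for large $n$. For tight cycles, a bound independent of $n$ was found in~\cite{BCFPS20}, and Bandyopadhyay and Lo~\cite{BL24} made it polynomial in $r$.\footnote{Conventions for degenerate cycles vary between these papers.}

Our main result determines the exact number of $\ell$-cycles for every $r$, provided that $k$ is large and $\ell$ is a little below $k/2$. It is the number that Erd\H os, Gy\'arf\'as and Pyber predicted for graphs.

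\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ for which the following holds. Let $k\geq k_0$, let $0<\ell\leq k/2-20\sqrt{k\log k}$, and let $r\in\mathbb N$. Suppose that $n$ is sufficiently large and divisible by $k-\ell$, and that the edges of $\K_n^{(k)}$ are coloured with $r$ colours.
\begin{enumerate}[(a)]
\item The vertices can be partitioned into at most $r$ monochromatic $\ell$-cycles.
\item If $r\leq\exp((k-2\ell)^2/(7k))$, these cycles can be chosen to have distinct colours.
\end{enumerate}
\end{thm}

We stress that $k_0$ does not depend on $r$. For $\ell\leq k/3$, part~(b) extends Lehel's statement from two colours to $e^{k/63}$ colours. Part~(a) is best possible, and part~(b) needs some bound on~$r$.

\begin{prop}\label{prop:lower}
Let $0<\ell<k/2$, and let $n$ be large in terms of $k$ and $r$. Some $r$-edge-colouring of $\K_n^{(k)}$ has no partition into fewer than $r$ monochromatic $\ell$-cycles. If $r\geq k^{4k}$, then some $r$-edge-colouring has no partition into monochromatic $\ell$-cycles of distinct colours.
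\end{prop}

\begin{proof}
Call disjoint sets $X_1,X_2,\dots$ \emph{growing} if $|X_i|>rk+2k\sum_{j<i}|X_j|$ for all $i$. A vertex lies in at most two edges of an $\ell$-cycle. So for each $i$, any partition into at most $r$ cycles uses an edge that meets $X_i$ and no earlier set. For the first statement we follow~\cite{EGP91}: partition the vertices into $r$ growing sets, and colour each edge by the first set it meets.

For the second statement, the colours are the non-empty sets $S\subseteq[3k^3]$ with $|S|\leq k$. Take growing sets $X_\Sigma$ of bounded size, one for each family $\Sigma$ of $k$ pairwise disjoint colours. Split the other vertices evenly into classes $V_i$, $i\in[3k^3]$. An edge that avoids all the $X_\Sigma$ is \emph{inner}, and its colour is the set of indices of the classes it meets. If instead $X_\Sigma$ is the first growing set met by an edge, give the edge a colour $S\in\Sigma$ such that it avoids $\bigcup_{i\in S}V_i$.

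In a monochromatic cycle, either all edges are inner or none is. Suppose that a partition with distinct colours exists. Its inner cycles cover all but boundedly many vertices. Each $\Sigma$ contains the colour of a cycle that is not inner, so no $k$ inner cycles have pairwise disjoint colours. Hence some $k^2$ classes meet all edges of the inner cycles. These cycles then cover at most $2n/3+O(1)$ vertices, a contradiction.
\end{proof}

Here is the idea behind Theorem~\ref{thm:main}. We divide each colour into components, within which paths can be joined. At most one component of each colour is a giant. We may also need other components, and these can cost additional cycles. We choose them at random, and pay for them by leaving out entire colours. The point is that the chance of choosing a small component is much less than the chance that it allows us to leave out its colour. We also use all components through one random $(k-1)$-set, and this lets us reach every vertex.

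Several ingredients have precedents. Looking for matchings in components goes back to \L uczak~\cite{Luc99}, and using all colours seen from one point is Rado's idea for infinite graphs~\cite{Rad78}. The flexibility of $\ell$-paths in $k$-partite hypergraphs was exploited in~\cite{KMO10}, and chains of overlapping blow-ups were used by Lang and Sanhueza-Matamala~\cite{LS25}. Lemma~\ref{lem:batch} is a relative of the covering lemmas in~\cite{BCFPS20,BL24}.

Our value of $k_0$ is very large, and the method says nothing about small uniformities.

\begin{problem}
Does Theorem~\ref{thm:main}(a) hold whenever $0<\ell<k/2$? In particular, does it hold for $3$-uniform loose cycles?
\end{problem}

\section{Paths in chains of $k$-partite hypergraphs}

Throughout, $k$ is large, $0<\ell<k/2$, and $V$ is a set of $n$ vertices. An \emph{$\ell$-path} is defined like an $\ell$-cycle, but on a line. Its \emph{ends} are the sets of its first $\ell$ and last $\ell$ vertices, and its order is congruent to $\ell$ modulo $k-\ell$. A \emph{transversal} of some disjoint sets consists of one vertex from each.

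We write $\mu$ for the uniform probability measure on any power $V^j$, and all integrals are with respect to $\mu$. A family of $j$-sets is identified with the set of their orderings in $V^j$. Its \emph{$i$-shadow} is the family of $i$-subsets of its members. We use three standard facts.
\begin{enumerate}[(F1)]
\item If $H\subseteq V^j$ has measure at least $\delta$, then the tuples in $V^{ja}$ that list $j$ disjoint $a$-sets whose product lies in $H$ have measure at least $\delta^{a^j}-o(1)$. This is the counting form of a theorem of Erd\H os~\cite{Erd64}, and follows from H\"older's inequality.
\item If each member of $H\subseteq V^j$ differs from each member of $H'\subseteq V^j$ in at least $a$ coordinates, then $\mu(H)\mu(H')\leq e^{-a^2/j}$. This follows by applying the bounded differences inequality~\cite{McD89} to the distance from $H$.
\item For every $\eta>0$ there is $q_0$ such that each large $k$-uniform hypergraph has a partition into between $1/\eta$ and $q_0$ classes, with sizes differing by at most one, in which all but an $\eta$-fraction of the $k$-sets of classes are \emph{regular}. This means that shrinking these $k$ classes to subsets of relative size at least $\eta$ changes the density of edges across them by at most $\eta$. This is the weak regularity lemma~\cite{Chu91}.
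\end{enumerate}

\begin{lem}\label{lem:flex}
There is $t_0=t_0(k)\geq k^4$ such that the following holds for $\tau\geq t_0$. Consider a complete $k$-partite $k$-uniform hypergraph with part sizes $n_i\in[(1-k^{-3})\tau,\tau]$, where $\sum n_i\equiv\ell\pmod{k-\ell}$. Any two disjoint transversals of the first $\ell$ parts are the ends of a spanning $\ell$-path.
\end{lem}

\begin{proof}
Let $h=(\sum n_i-\ell)/(k-\ell)$, so $h\geq\tau$. Put $a_i=h-n_i+1$ for $i\leq\ell$ and $a_i=h-n_i$ otherwise, so that $\sum a_i=\ell h$. By a walk we mean a sequence of $\ell$-subsets of $[k]$ in which consecutive sets are disjoint. It suffices to find a walk $I_0,\dots,I_h$ with $I_0=I_h=[\ell]$ such that each $i$ lies in exactly $a_i$ of $I_1,\dots,I_h$. Indeed, a path with $h$ edges, whose $j$th and $(j+1)$st edges meet in the parts indexed by $I_j$, then has exactly $n_i$ vertices in part $i$. By symmetry we can prescribe its ends.

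Working modulo $k$, put $A_j=\{j+1,\dots,j+\ell\}$ and $B_j=\{j+\ell+2,\dots,j+2\ell+1\}$. A \emph{round} is the closed walk
\[A_0,B_0,A_0,B_0,A_1,B_1,A_1,B_1,\dots,A_k\]
of length $4k$, which uses all elements equally often. There are closed walks at $A_0$ of length $2$ and of length $2\ell+1$, the latter being $A_0,B_0,A_1,B_1,\dots,A_\ell,A_0$. So there is one of every length at least $k$. We can thus form a closed walk of length $h$ from at least $\tau/(5k)$ rounds and at most $5k$ further steps. It uses each $i$ some number $b_i$ of times, where $|a_i-b_i|\leq2k^{-3}\tau$.

In any round, we may replace $j+\ell+2$ by $j+\ell+1$ in the first copy of $B_j$. Since $\sum(a_i-b_i)=0$, there are integers $0\leq z_i\leq2k^{-2}\tau$ with $a_i-b_i=z_i-z_{i-1}$ for all $i$. For each $i$, replace $i+1$ by $i$ in $z_i$ of the rounds.
\end{proof}

Let $t$ be much larger than $t_0$. A \emph{tile} is a complete $k$-partite $k$-uniform hypergraph with ordered parts of size $t^2$. A \emph{chain} is a sequence of tiles in which only consecutive tiles meet. Two consecutive tiles meet in a \emph{socket}, which consists, for each $i\leq\ell$, of $t$ vertices lying in the $i$th part of both.

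\begin{lem}\label{lem:chain}
Delete from a chain at most $t^2/k^4$ vertices of each tile, including at most $t/2$ of each socket, so that the number of remaining vertices is congruent to $\ell$ modulo $k-\ell$. Let $L$ and $L'$ be disjoint transversals of the first $\ell$ parts of the first and the last tile, respectively, which avoid the sockets and the deleted vertices. Then the remaining vertices span an $\ell$-path with ends $L$ and $L'$.
\end{lem}

\begin{proof}
In each socket choose an undeleted transversal, to be kept by both its tiles. Going along the chain, share out the other remaining vertices of each socket so that the order of the earlier tile becomes congruent to $\ell$. The last tile then has this property too. Each part has lost at most $t^2/k^4+2t\leq t^2/k^3$ vertices, so Lemma~\ref{lem:flex} applies to every tile.
\end{proof}

The next lemma covers a small set of vertices by a bounded number of chains.

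\begin{lem}\label{lem:batch}
Given $k,t,s$ and $\delta>0$, there are $\zeta_0>0$ and $N_0$ such that the following holds for large $n$. Let $V$ be partitioned into \emph{cells} of size at most $kt^2$, and let $X\subseteq V$ with $|X|\leq\zeta_0n$. Suppose that each $x\in X$ is given one of $s$ labels and a set $H_x\subseteq V^{k-1}$ with $\mu(H_x)\geq\delta$. Then at most $N_0$ disjoint chains cover all but at most $N_0$ vertices of $X$, in such a way that
\begin{enumerate}
\item the last part of each tile lies in $X$, and the product of its other parts lies in $H_x$ for each $x$ in the last part;
\item the vertices of all these other parts lie outside $X$, and no two of them lie in the same cell; and
\item within each chain, all vertices of $X$ have the same label.
\end{enumerate}
\end{lem}

\begin{proof}
Given any $\lceil2t^2/\delta\rceil$ of the sets $H_x$, the tuples lying in at least $t^2$ of them have measure at least $\delta/2$. So some $t^2$ of them intersect in measure at least $\delta_1=\delta_1(t,\delta)>0$. Hence all but boundedly many vertices of $X$ can be split into groups $X_i$ of $t^2$ equally labelled vertices with $\mu(\bigcap_{x\in X_i}H_x)\geq\delta_1$.

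Let $F_i\subseteq V^{(k-1)t^2}$ consist of the lists of $k-1$ disjoint parts of size $t^2$ whose product lies in this intersection. By (F1), $\mu(F_i)\geq\delta_2=\delta_2(k,t,\delta)>0$. The \emph{entrance} of a list is the element of $V^{\ell t}$ formed by the first $t$ entries of each of the first $\ell$ parts. Its \emph{exit} is formed by the next $t$ entries of these parts. The \emph{degree} of $\sigma\in V^{\ell t}$ is the measure of $F_i$ conditional on the entrance being $\sigma$. While some $\sigma$ has positive degree below $\delta_2/4$, delete all lists with entrance or exit $\sigma$. As $F_i$ stays symmetric under exchanging entrance and exit, we delete measure at most $\delta_2/2$. Let $O_i$ be the set of those $\sigma$ that still have positive degree. Then $\mu(O_i)\geq\delta_2/2$, and all exits lie in $O_i$.

We build the chains greedily, one label at a time. Call a tuple \emph{fresh} if its entries lie outside $X$, in distinct cells that have not yet been used for the first $k-1$ parts of a tile. If $\zeta_0$ is small, the tuples of any given length up to $kt^2$ that are not fresh always have measure at most $\delta_2/8$.

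To start a chain, take an unused group $X_i$ and a fresh $\sigma\in O_i$. Given $X_i$ and $\sigma\in O_i$, regard the cells of $\sigma$ as used, and consider the lists in $F_i$ with entrance $\sigma$ whose other entries form a fresh tuple. Their exits form a set $Q\subseteq O_i$ with $\mu(Q)\geq\delta_2/8$. If $Q$ meets $O_j$ for another unused group $X_j$ with the current label, add a tile with last part $X_i$ and exit in $O_j$, and continue with this exit and $X_j$. Otherwise add the tile given by any of these lists, and end the chain. In the latter case, the union of the sets $O_j$ over the unused groups with the current label loses $Q$. So there are at most $8/\delta_2$ chains for each label.
\end{proof}

\section{Components and exceptional vertices}

From now on, $k,\ell,r,n$ are as in Theorem~\ref{thm:main}, and $\chi$ is the colouring. We write $T+x$ for $T\cup\{x\}$. Put
\[m=k-\ell-2,\qquad\beta=\exp\Big(-\frac{(m-\ell)^2}{3k}\Big),\qquad\eps=\beta^{1/24},\qquad\theta=\eps^6,\qquad p=\theta^2.\]
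Thus $\beta=p^2$, and the bound on $\ell$ gives $\eps\leq k^{-20}$. Choose further constants, each sufficiently small in terms of all earlier ones, with $q=\lceil r/\gamma\rceil$:
\[\frac1k,\frac1r\gg\gamma\gg\alpha\gg\frac1t\gg\delta\gg\zeta\gg\frac1N\gg\xi\gg\frac1{M_0}\gg\dots\gg\frac1{M_q}\gg\frac1n.\]

For a $(k-1)$-set $T$, let $d_c(T)$ be the number of edges of colour $c$ containing $T$. For each $T$, at most $r$ of the intervals $[M_i,M_{i+1})$ contain a value $d_c(T)$. So we can fix $M=M_i$ and $M'=M_{i+1}$ such that
\begin{equation}\label{eq:gap}
\mu\{T:M\leq d_c(T)<M'\text{ for some }c\}\leq\gamma.
\end{equation}

\begin{lem}\label{lem:comp}
For each colour $c$, all of $\{T:d_c(T)\geq M'\}$, apart from a set of measure at most $2^{k+2}\gamma$, can be partitioned into at most $1/\gamma$ families $C$ with the following properties.
\begin{enumerate}
\item Their $\ell$-shadows $R(C)$ are pairwise disjoint.
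\item If $L,L'\in R(C)$ are disjoint and $|U|\leq M'/2$, then some $\ell$-path of colour $c$ and order at most $1/\alpha$ has ends $L,L'$ and no other vertex in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $S=\{T:d_c(T)\geq M'\}$ and the trivial partition of the $\ell$-sets. Apply two operations for as long as possible. First, if the tuples in $V^{k-1-\ell}$ that complete some $\ell$-set $L$ to a member of $S$ have positive measure below $4\gamma$, delete all members containing $L$. Second, suppose that a part can be split into two sets, each of measure at least $\gamma$, so that the members of $S$ with $\ell$-subsets in both have measure below $\gamma^2$. Then split it, and delete these members.

There are at most $1/\gamma$ parts, and we delete measure at most $4\gamma\binom{k-1}\ell+\gamma$. Each remaining member has all its $\ell$-subsets in one part. Grouping the members by this part gives the families $C$ and the first property.

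Let $C$ correspond to the part $\Pi$, and let $L,L'\in R(C)$. For $L_1,L_2\in V^\ell$, let $\omega(L_1,L_2)$ be the measure of the tuples in $V^{k-1-2\ell}$ that complete $(L_1,L_2)$ to a member of $C$. Put $\omega_1=\omega(L,\cdot)$ and $\omega_{h+1}=\int\omega_h(L_1)\omega(L_1,\cdot)\,dL_1$. We grow a family $B\subseteq\Pi$ on which $\sum_{h\leq j}\omega_h$ is at least a positive constant depending only on $k,\gamma,j$. For $j=1$ take $B=\{\omega_1\geq\gamma\}$, which has measure at least $3\gamma$.

Suppose that $\mu(\Pi\setminus B)\geq\gamma$. Then the members of $C$ with $\ell$-subsets in both $B$ and $\Pi\setminus B$ have measure at least $\gamma^2$. Each has two disjoint such subsets, because the disjointness graph on the $\ell$-subsets of a $(k-1)$-set is connected. So $\int_{B\times(\Pi\setminus B)}\omega\geq2\kappa$, where $\kappa=\gamma^2/k!$. Hence the $L_2\in\Pi\setminus B$ with $\int_B\omega(\cdot,L_2)\geq\kappa$ have measure at least $\kappa$. Add them to $B$, and increase $j$ by one.

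After at most $1/\kappa$ steps we have $\mu(\Pi\setminus B)<\gamma$, and so $\int_B\omega(\cdot,L')\geq3\gamma$. Thus $\omega_h(L')$ is bounded away from zero for some $h\leq1/\kappa+2$. Only a proportion $o(1)$ of all vertex sequences of a given length repeat a vertex or meet $U\cup L\cup L'$. So $C$ contains a $(k-1)$-uniform $\ell$-path with $h$ edges and ends $L,L'$ that otherwise avoids $U$. As $d_c(T)\geq M'$ for $T\in C$, we can extend its edges to edges of colour $c$ by distinct new vertices outside $U$.
\end{proof}

We call these families the \emph{components} of colour $c$. A component is a \emph{giant} if its $m$-shadow has measure at least $\beta$. An $m$-tuple that contains no member of $R(C)$ differs from each member of the $m$-shadow of $C$ in more than $m-\ell$ coordinates. So by (F2),
\begin{equation}\label{eq:giant}
\text{if $C$ is a giant, the $m$-tuples containing no member of $R(C)$ have measure at most $\beta^2$.}
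\end{equation}
These tuples include the $m$-shadows of all other components of the same colour. Hence each colour $c$ has at most one giant, which we denote by $G_c$.

Let $Z$ be the set of vertices $x$ for which the sets $T\not\ni x$ with $d_{\chi(T+x)}(T)<M$ have measure greater than $\xi$. Each $T$ is counted for at most $rM$ vertices, so
\[|Z|\leq rM/\xi,\]
which is much smaller than $M'$. The components need not help in covering these exceptional vertices, so we prepare a separate structure for them.

The \emph{type} of an $\ell$-set $L$ is the set of components $C$ with $L\in R(C)$. There are at most $(1+1/\gamma)^r$ types. Write $\mu(y)$ for the measure of the $\ell$-sets of type $y$, and call $y$ \emph{common} if $\mu(y)\geq\alpha$. The other types have total measure at most $\gamma$. From here on, $y$ always denotes a common type.

\begin{lem}\label{lem:frame}
There are disjoint sets of size $M'$ in $V\setminus Z$, called \emph{clusters}, which are grouped into a non-empty set of \emph{anchors} and one \emph{port} for each common type. An anchor has $m+1$ clusters, a port has $\ell$ clusters, and the following hold.
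\begin{enumerate}
\item Every transversal of the port of $y$ has type $y$.
\item For each anchor $A$, each $y$ and each $x\in Z$, all edges formed by $x$ and transversals of $A$ and of the port of $y$ have the same colour $\chi(A,y,x)$.
\item For each giant $G_c$, all but a $\beta$-fraction of the anchors contain $\ell$ clusters whose transversals all lie in $R(G_c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose independent uniformly random tuples, $h$ of length $m+1$ and one of length $\ell$ for each $y$, where $h=h(k,r)$ is large. By~\eqref{eq:giant} and the law of large numbers, the following has probability bounded away from zero. All entries are distinct and outside $Z$, the tuple for each $y$ has type $y$, and for each giant $G_c$ all but at most $\beta h$ of the long tuples contain a member of $R(G_c)$. Record the types of all $\ell$-sets of entries, and the colours of all edges formed by $k-1$ entries and a vertex of $Z$. There are boundedly many possible records, so one of them occurs within this event with probability bounded away from zero. Now apply (F1).
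\end{proof}

We next measure how well $Z$ connects the anchors to each port. If $c$ has a giant, let $\A_c$ be the set of anchors containing $\ell$ clusters as in the third property. For every other colour let $\A_c=\{A^*\}$, where the anchor $A^*$ is chosen below. Put
\begin{align*}
Z(c,y)&=\{x\in Z:\chi(A,y,x)=c\text{ for some }A\in\A_c\},\\
J(x)&=\{c:x\in Z(c,y)\text{ for some }y\}.
\end{align*}
There are two kinds of colours, those with a giant and those without. For $c\in J(x)$, let $j_c(x)$ be the number of colours in $J(x)$ of the same kind as $c$. Then
\begin{equation}\label{eq:load}
\sum_{c\in J(x)}1/j_c(x)\leq2\qquad\text{for all }x\in Z.
\end{equation}
Call $c$ \emph{poor at $y$} if $y$ contains no giant of colour $c$ and
\[\sum_{x\in Z(c,y)}1/j_c(x)<8.\]
Let $g(y)$ be the number of colours that are poor at $y$, and let $b(y)$ be the number of these with $A^*\notin\A_c$.

Only colours with a giant contribute to $b(y)$, and whether they are poor does not depend on $A^*$. If $g'(y)$ of them are poor at $y$, then a uniformly random $A^*$ gives $\E b(y)\leq\beta g'(y)$. Since $g(y)\geq g'(y)$ for every choice, we can fix $A^*$ so that
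\begin{equation}\label{eq:anchor}
\sum_y\mu(y)\frac{b(y)}{\max\{1,g(y)\}}\leq\beta.
\end{equation}

\section{A random choice of components}

Let $g_0\geq0$ be the least integer such that the types $y$ with $g(y)>g_0$ have total measure at most $\eps$. Let $\Lambda$ be the family of $\ell$-sets whose type $y$ is common and has $g(y)\leq g_0$. Then
\begin{equation}\label{eq:quantile}
\mu(\Lambda)\geq1-2\eps\qquad\text{and}\qquad\sum_{y:\,g(y)\geq g_0}\mu(y)\geq\eps.
\end{equation}

For each $i\in[k-1]$ fix two disjoint $\ell$-sets of positions in $[k-1]\setminus\{i\}$. Call $T\in V^{k-1}$ \emph{ordinary} if its entries are distinct and outside $Z$, and
\begin{itemize}
\item for each colour $c$, either $T$ lies in a component of colour $c$, or $d_c(T)<M$; and
\item for each $i$, at least one of the two fixed sets of positions holds a member of $\Lambda$.
\end{itemize}
Divide the ordinary tuples into \emph{atoms} according to the set of components that contain them. Let $\Omega$ be the union of the atoms of measure at least $\alpha$. There are at most $(1+1/\gamma)^r$ atoms, so~\eqref{eq:gap}, Lemma~\ref{lem:comp} and~\eqref{eq:quantile} give $\mu(\Omega)\geq1-5k\eps^2$.

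For $x\notin Z$ and a component $C$, put
\[H_{x,C}=\{T\in\Omega\cap C:T+x\text{ is an edge with the colour of }C\},\qquad\Omega_x=\bigcup_CH_{x,C}.\]
This union is disjoint, and the definition of $Z$ gives
\begin{equation}\label{eq:omegax}
\mu(\Omega\setminus\Omega_x)\leq2\xi.
\end{equation}

We now make the following random choices, all independently.
\begin{itemize}
\item Each colour is \emph{lazy} with probability $\theta$. The giants of the colours that are not lazy are \emph{selected}.
\item Each colour $c$ \emph{picks} at most one type $y_c$, where each $y$ with $g(y)\leq g_0$ is picked with probability $p\mu(y)$. If $y_c$ contains a component of colour $c$ that is not a giant, this component is \emph{selected}.
\item A tuple $T^*$ is chosen uniformly from $V^{k-1}$.
\end{itemize}
Let $\C_0$ be the set of selected components. Let $\C$ consist of these and all components containing $T^*$.

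A giant $C$ is selected with probability $p_C=1-\theta$, and any other component with probability $p_C=p\mu(R(C)\cap\Lambda)$. In particular, $p_C=0$ or $p_C\geq p\alpha$. Suppose that $C$ is not a giant, and fix the $i$th entry of a random tuple $T$. If $T\in\Omega\cap C$, then one of the two sets of positions fixed for $i$ holds a member of $R(C)\cap\Lambda$, and the other $m$ free positions hold a member of the $m$-shadow of $C$. So for all $i$ and $v$,
\begin{equation}\label{eq:light}
\mu(T\in\Omega\cap C\mid T_i=v)\leq2\beta\mu(R(C)\cap\Lambda)\leq\theta p_C.
\end{equation}

The $i$th \emph{marginal} of a function on $V^j$ is obtained by averaging over all coordinates except the $i$th. For $H\subseteq V^j$, let $\nu(H)$ be the maximum of $\int f$ over all functions $f\colon V^j\to[0,1/(p\alpha)]$ that vanish outside $H$ and have all marginals at most $1$ everywhere. This is a fractional matching number. Put $\varphi(u)=1/u$ for $u\leq1/2$, and $\varphi(u)=0$ for $u>1/2$.

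\begin{lem}\label{lem:sample}
Let $j\leq k$, and let $H_C\subseteq V^j$ be disjoint sets indexed by the components. Suppose that the marginals of the indicator function of $H_C$ are at most $\theta p_C$ whenever $C$ is not a giant. Write $d=\sum_C\mu(H_C)$ and $\nu(\mathcal D)=\nu(\bigcup_{C\in\mathcal D}H_C)$. Then
\begin{enumerate}[(a)]
\item $\E(d-\nu(\C_0))_+\leq2k\eps^3$; and
\item if $d\geq3/4$, then $\sum_C\mu(H_C)\,\E\varphi(\nu(\C_0\cup\{C\}))\leq40k^2\eps^3$.
\end{enumerate}
Here and in the proof, sums omit the components with $H_C=\emptyset$.
\end{lem}

\begin{proof}
Let each giant form a \emph{slot}, and let the other components of each colour form one more slot. The slots are independent, and at most one component is selected from each. Let $h_{i,C}$ be the $i$th marginal of $\mathbf 1_{H_C}$, so $\sum_Ch_{i,C}\leq1$. Put
\[w=\sum_{C\in\C_0}\frac{\mathbf 1_{H_C}}{p_C},\qquad D=\int w,\qquad W_i=\sum_{C\in\C_0}\frac{h_{i,C}}{p_C}.\]
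Then $w\leq1/(p\alpha)$, $\E D=d$ and $\E W_i(v)\leq1$. A giant contributes at most $2\theta h_{i,C}(v)$ to the variance of $W_i(v)$. Any other slot contributes at most $\sum h_{i,C}(v)^2/p_C\leq\theta\sum h_{i,C}(v)$, summed over that slot. So $W_i(v)$ has variance at most $2\theta$, and the same calculation applies to $D$.

The function $w(T)/\max\{1,W_1(T_1),\dots,W_j(T_j)\}$ shows that
\[\nu(\C_0)\geq D-\sum_i\int(W_i-1)_+.\]
Hence $\E(d-\nu(\C_0))_+\leq(j+1)\sqrt{2\theta}\leq2k\eps^3$, which is~(a).

For~(b), let $I$ be the indicator of the event $\nu(\C_0)\leq1/2$. By~(a), $\E I\leq8k\eps^3$. Any non-negative random variable $Y$ satisfies
\begin{equation}\label{eq:bias}
\sum_C\mu(H_C)\,\E(Y\mid C\in\C_0)=\E(DY),
\end{equation}
where outcomes with $D=0$ contribute zero, as they do below. Conditioning on $C\in\C_0$ amounts to adding $C$ and removing the other members of its slot. Since $\varphi$ is decreasing, the sum in~(b) is therefore at most $\E(D\varphi(\nu(\C_0)))$.

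Let $W(T)=1+\sum_iW_i(T_i)$. By the Cauchy--Schwarz inequality,
\[\nu(\C_0)\geq\int\frac wW\geq\frac{D^2}{\int wW}=\frac{D^2}{D+\sum_i\int W_i^2}.\]
So the sum in~(b) is at most $\E I+\sum_i\E\big((I/D)\int W_i^2\big)$.

Expand $W_i^2$. As $h_{i,C}/p_C\leq2$, the diagonal terms integrate to at most $2D$, and so contribute at most $2\E I$. The others contribute
\[\sum_{C,C'}\Big(\int h_{i,C}h_{i,C'}\Big)\E(I/D\mid C,C'\in\C_0),\]
where $C$ and $C'$ lie in different slots. Note that $I/D$ decreases as $\C_0$ grows. If $C'$ is a giant, conditioning on $C'\in\C_0$ can thus only lower the expectation. If not, then selecting $C'$ gives at most the expectation obtained when its slot is empty, and the slot is empty with probability at least $1/2$. In both cases
\[\E(I/D\mid C,C'\in\C_0)\leq2\,\E(I/D\mid C\in\C_0).\]
Summing over $C'$ and using~\eqref{eq:bias}, we see that these terms also contribute at most $2\E I$. The total is at most $(1+4j)\E I\leq40k^2\eps^3$.
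\end{proof}

Let $\mathcal E$ be the event that the first $\ell$ entries of $T^*$ form a set whose type $y^*$ is common and has $g(y^*)\geq g_0$. By~\eqref{eq:quantile}, it has probability at least $\eps$. On this event, we define what we save and what we spend.

If $g(y^*)>1/(40p)$, call a colour \emph{dropped} if it is lazy, is poor at $y^*$, and picks no type. If $g(y^*)\leq1/(40p)$, no colour is dropped. The \emph{default colour} of $x\in Z$ is $\chi(A^*,y^*,x)$. Call $x$ \emph{stranded} if its default colour $c$ has $A^*\in\A_c$ and all colours in $J(x)$ are dropped. In this case $x\in Z(c,y^*)$, so $c$ itself is dropped. Let $z$ be the number of stranded vertices. Finally put $s=s_1+s_2+b(y^*)$, where
\begin{itemize}
\item $s_1$ counts the colours that pick a type at which they are poor; and
\item $s_2$ counts the colours that are poor at $y^*$ and have a component containing $T^*$.
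\end{itemize}
The edges available to us are described by
\[\h_x=\bigcup_{C\in\C}H_{x,C}\qquad\text{and}\qquad\h=\{(T,x):x\notin Z,\ T\in\h_x\}\subseteq V^k.\]

\begin{lem}\label{lem:choice}
There is an outcome in $\mathcal E$ with $T^*\in\Omega$ and the following properties:
\begin{enumerate}[(i)]
\item $\nu(\h)\geq1-\eps$;
\item $\nu(\h_x)\geq\alpha/2$ for all $x\notin Z$, and $\sum_{x\notin Z}\varphi(\nu(\h_x))\leq\eps n$; and
\item at least $s+\lceil z/(k-\ell)\rceil$ colours are dropped.
\end{enumerate}
\end{lem}

\begin{proof}
We bound the probability of each failure conditional on $\mathcal E$. For $T^*\notin\Omega$ it is at most $5k\eps$.

By~\eqref{eq:light}, Lemma~\ref{lem:sample} applies to the sets $H_C=\{(T,x):x\notin Z,\ T\in H_{x,C}\}$, with $d\geq1-6k\eps^2$. Since $\C_0$ is independent of $\mathcal E$, Markov's inequality shows that~(i) fails with conditional probability at most $4k\eps^2$.

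Let $x\notin Z$, and suppose that $T^*$ lies in an atom $Q\subseteq\Omega$. Then $\C$ includes every component containing a member of $Q$, so $Q\cap\Omega_x\subseteq\h_x$. By~\eqref{eq:omegax}, this set has at least half the measure of $Q$, and its indicator function shows that $\nu(\h_x)\geq\alpha/2$. Moreover, $\C\supseteq\C_0\cup\{C\}$ whenever $H_{x,C}$ meets $Q$, and $\mu(Q)\leq2\sum_C\mu(Q\cap H_{x,C})$. We sum over $Q$ and apply Lemma~\ref{lem:sample}(b) to the sets $H_{x,C}$, again using~\eqref{eq:light}. This gives
\[\E\big(\mathbf 1_{T^*\in\Omega}\,\varphi(\nu(\h_x))\big)\leq2\sum_C\mu(H_{x,C})\,\E\varphi(\nu(\C_0\cup\{C\}))\leq80k^2\eps^3.\]
So the event that $T^*\in\Omega$ and~(ii) fails has probability at most $80k^2\eps^2$, and conditional probability at most $80k^2\eps$.

For~(iii), condition on the first $\ell$ entries of $T^*$ within $\mathcal E$, and write $g=g(y^*)$. Then $\E s_1\leq pg_0\leq pg$. If $c$ is poor at $y^*$, the only component of colour $c$ that can contain $T^*$ is the one in $y^*$, and it is not a giant. The next $m$ entries of $T^*$ lie in its $m$-shadow with probability below $\beta$, so $\E s_2\leq\beta g$. Together with~\eqref{eq:anchor}, this yields
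\[\E\big(s/\max\{1,g\}\bigm|\mathcal E\big)\leq p+\beta+\beta/\eps\leq2p.\]
Thus $s\leq20p\max\{1,g\}$ with conditional probability at least $0.9$. If $g\leq1/(40p)$, this forces $s=0$, and $z=0$ as well.

Suppose that $g>1/(40p)$. Given $y^*$, we have
\[\E z\leq\sum_{c\text{ poor at }y^*}\ \sum_{x\in Z(c,y^*)}\theta^{j_c(x)}\leq8\theta g,\]
because $\theta^j\leq\theta/j$. So $z\leq80\theta g$ with probability at least $0.9$. The number of dropped colours is binomial with mean $(1-p)\theta g\geq1/(50\theta)$. By Chebyshev's inequality, it is at least $\theta g/2$ with probability at least $0.9$. When all three estimates hold, so does~(iii), since
\[s+\Big\lceil\frac z{k-\ell}\Big\rceil\leq20\theta^2g+\frac{80\theta g}{k-\ell}+1\leq\frac{\theta g}2.\]
The conditional failure probabilities add up to less than $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix an outcome as in Lemma~\ref{lem:choice}. We first cover all but boundedly many vertices by chains. We then join the chains into cycles, taking in the remaining vertices on the way. In a last step we correct the orders of the chains, so that they can be turned into paths.

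Say that a $k$-partite hypergraph or a chain \emph{belongs} to a component $C$ if all its edges have the colour of $C$, and each becomes a member of $C$ when its vertex in the last part is removed.

\begin{cla}\label{cla:most}
There are at most $N/2$ disjoint chains in $V\setminus Z$, each belonging to a member of $\C$, that cover all but at most $2\eps n$ vertices.
\end{cla}

\begin{proof}
Let $f$ attain $\nu(\h)$. Apply (F3) with $\eta=1/t$ to the hypergraph $\{T+x:(T,x)\in\h\}$. Call a $k$-set $e$ of classes \emph{good} if it is regular with density at least $2/t$. Let $f_e$ be the integral of $f$ over the tuples with one entry in each class of $e$. The tuples of $\h$ that do not lie across a good set have measure at most $2k^2/t$. So, summing over good sets,
\[\sum_ef_e\geq1-\frac{3\eps}2\qquad\text{and}\qquad\sum_{e\ni V_i}f_e\leq\frac{k|V_i|}n\quad\text{for each class }V_i.\]

Suppose that at least a $(1/t)$-fraction of each class of a good set $e$ is unused. By regularity and the pigeonhole principle, there are a component $C\in\C$ and an ordering $U_1,\dots,U_k$ of the unused portions such that at least $\delta n$ vertices $x\in U_k\setminus Z$ satisfy
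\[\mu\big(H_{x,C}\cap(U_1\times\dots\times U_{k-1})\big)\geq\delta.\]
Apply Lemma~\ref{lem:batch} to $\lfloor\zeta n\rfloor$ of these vertices, with singletons as cells. We obtain at most $N_0$ chains belonging to $C$, which together use between $(1-2/t)\zeta n$ and $\zeta n$ vertices of each class of $e$.

Do this $\lfloor(1-1/t)f_e/(k\zeta)\rfloor$ times for each good $e$. At least a $(1/t)$-fraction of each class stays unused, as required. We obtain at most $N_0/\zeta\leq N/2$ chains. As $1/t$ and $\zeta$ are sufficiently small, they cover at least $(1-2\eps)n$ vertices.
\end{proof}

\begin{cla}\label{cla:rest}
There are at most $N$ chains in $V\setminus Z$, each belonging to a member of $\C$, with the following property. After deleting at most $3t^2/k^5$ vertices from each tile, none of them in a socket, the chains are disjoint and cover all of $V\setminus Z$ except a set $X_0$ of at most $N$ vertices.
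\end{cla}

\begin{proof}
Call the chains of Claim~\ref{cla:most} \emph{old}, and let $X$ be the set of vertices outside $Z$ that they miss. For each old tile, its vertices outside the preceding tile form a cell. All other cells are singletons. We construct disjoint new chains, which may borrow vertices from old ones. Call a cell \emph{exhausted} once it has lent at least $t^2/k^5$ vertices.

Put $u_x=\min\{\nu(\h_x),1/2\}$. For every $u\leq1/2$,
\begin{equation}\label{eq:tail}
|\{x\in X:u_x\leq u\}|\leq4\eps un.
\end{equation}
This follows from Lemma~\ref{lem:choice}(ii) if $u<1/2$, and from Claim~\ref{cla:most} if $u=1/2$. List $X$ by increasing $u_x$, and cut the list into at most $1/\zeta$ batches of size at most $\zeta n$. We treat the batches in order.

Let $u\geq\alpha/2$ be the least value in the current batch. By~\eqref{eq:tail}, the new chains built so far have at most $4k\eps un$ vertices. So the exhausted cells contain at most $4k^7\eps un$ vertices. Let $U$ be the union of the new chains, the exhausted cells and the old sockets. Then
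\[|U|\leq8k^7\eps un+kn/t\leq un/(2k).\]
Let $x$ be a vertex of the batch that is still uncovered. A function attaining $\nu(\h_x)$ has integral at least $u/2$ over the tuples that avoid $U$. So the tuples of $\h_x$ avoiding $U$ have measure at least $p\alpha^2/4$. Hence for some $C\in\C$, those in $H_{x,C}$ have measure at least $\delta$. Give $x$ this set of tuples and the label $C$, and apply Lemma~\ref{lem:batch} to the uncovered vertices of the batch.

Each batch adds at most $N_0$ chains, leaves at most $N_0$ of its vertices uncovered, and borrows at most one vertex from each cell. So no cell lends more than $t^2/k^5+1$ vertices. Each old tile lies within two cells, and we finish by deleting the borrowed vertices from the old chains.
\end{proof}

Make these deletions, and divide all chains into cells in the same way as the old ones. From now on we make a sequence of choices, each of at most $1/\alpha$ new vertices. \emph{The new vertices of each choice must avoid $Z\cup X_0$ and all cells met by earlier choices.} The number of choices will be bounded in terms of $N$ and $|Z|$, so fewer than $M'/2$ vertices ever have to be avoided. Chosen vertices that are used elsewhere are deleted from their chains. Each tile loses at most $2/\alpha$ further vertices, so the bounds on deletions in Lemma~\ref{lem:chain} will hold.

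First choose, in each chain $K$, two ends as in Lemma~\ref{lem:chain} and a set $Y_K$ of $rt_0$ other vertices. Let $Q\subseteq\Omega$ be the atom of $T^*$. There is a chain $K^*$ such that the tuples of $Q$ with first entry in $K^*$ have measure at least $\alpha/(2N)$.

Let $K\neq K^*$. By~\eqref{eq:omegax}, those of these tuples that lie in $\Omega_x$ for all $x\in Y_K$ have measure at least $\alpha/(4N)$. Each of them lies in $H_{x,C}$ for $t_0$ vertices $x\in Y_K$ and a single $C\in\C$. By the pigeonhole principle and (F1), we can choose a complete $k$-partite hypergraph with parts of size $t_0$ that belongs to a member of $\C$, has its first part in $K^*$, and has its last part in $Y_K$. Call it the \emph{switch} of $K$, and fix two disjoint transversals of its first $\ell$ parts as its ends.

For each $x\in X_0$ choose an edge $T+x$ with $T\in Q\cap\Omega_x$, and fix two disjoint $\ell$-subsets of $T$ as its ends. We call the chains, the switches and these edges \emph{pieces}. Each piece belongs to some $C\in\C$ and has its ends in $R(C)$.

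\begin{cla}\label{cla:join}
By further choices, the pieces and the vertices of $Z$ can be arranged into at most $r$ disjoint monochromatic $\ell$-cycles, where each piece stands for a path between its ends. If no colour is dropped, the cycles have distinct colours.
\end{cla}

\begin{proof}
A \emph{station} is a port or a set of $\ell$ clusters of one anchor. We identify each common type with its port. In colour $c$ we have three kinds of \emph{steps}, each joining prescribed disjoint transversals of two stations by an $\ell$-path.
\begin{enumerate}[(S1)]
\item If $\chi(A,y,x)=c$, a single edge through $x$ joins any station in $A$ to $y$.
\item If $\chi(A,y,x)=c$, two edges through $x$ join $y$, or any station in $A$, to itself. The two edges share $x$ and one vertex from each of $\ell-1$ clusters of $A\cup y$ outside the station.
\item If the transversals of two stations, possibly equal, lie in $R(C)$ for a component $C$ of colour $c$, then Lemma~\ref{lem:comp} joins them. By using it repeatedly, we can collect all pieces belonging to $C$ on the way.
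\end{enumerate}
Consider a closed walk of such steps that collects at least one piece or vertex of $Z$, and none of them twice. We obtain an $\ell$-cycle by choosing a new transversal for each visit to a station and then filling in the steps. This also works if the walk has just one step, whose two ends then coincide. Walks that collect nothing will be discarded.

For each colour $c$ and each $A\in\A_c$, fix a \emph{home station} in $A$, with transversals in $R(G_c)$ if $c$ has a giant. We can move freely between the home stations of $c$, either by (S3) or because there is only one.

The \emph{targets} of $c$ are $y^*$ and, if it exists, $y_c$. Suppose that $c$ is not poor at a target $y$. Then $c$ is not dropped. If $y$ contains $G_c$, we can go from a home station to $y$ and back by (S3). Otherwise we request two vertices of $Z(c,y)$, in order to do so by (S1). Each colour makes at most four requests for single vertices. Take any $a$ requests, and let $Z'$ be the union of their sets $Z(c,y)$. By~\eqref{eq:load},
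\[8a\leq\sum_{\text{requests}}\ \sum_{x\in Z(c,y)}\frac1{j_c(x)}\leq4\sum_{x\in Z'}\sum_{c\in J(x)}\frac1{j_c(x)}\leq8|Z'|.\]
So by Hall's theorem, all requests can be met by distinct vertices, which we call \emph{bridges}.

Next we decide where everything else is collected. Let $x\in Z$ be neither stranded nor a bridge. If some $c\in J(x)$ is not dropped, collect $x$ in colour $c$, by (S2) at a home station. Otherwise the default colour $c$ of $x$ has $A^*\notin\A_c$, and we collect $x$ in this colour, by (S2) at $y^*$.

The pieces belonging to a giant $G_c\in\C$ are collected by (S3) at a home station. Here $c$ is not dropped: either $G_c$ is selected and $c$ is not lazy, or $T^*\in G_c$ and $c$ is not poor at $y^*$. The pieces of any other selected component, of colour $c$ say, are collected at $y_c$. Each remaining member of $\C$ contains $T^*$, and its pieces are collected at $y^*$.

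For each colour $c$ that is not dropped, form one closed walk. It visits the home stations of $c$ and the targets at which $c$ is not poor, uses the bridges of $c$, and collects everything assigned to these stations in colour $c$. If $c$ is poor at a target where something is to be collected in colour $c$, form an additional closed walk that stays at this target. Each additional walk is counted by $s_1$, $s_2$ or $b(y^*)$. Finally, put the stranded vertices that are not bridges into at most $\lceil z/(k-\ell)\rceil$ degenerate cycles, filling up the last one by one more choice.

By Lemma~\ref{lem:choice}(iii), we have formed at most $r$ cycles. If no colour is dropped, then $s=z=0$, and there is at most one cycle of each colour.
\end{proof}

Every vertex now lies in one of these cycles, and it remains to replace the chains and switches by spanning paths. For each chain $K\neq K^*$, return fewer than $k-\ell$ vertices from the last part of its switch to $K$, so that the order of $K$ becomes congruent to $\ell$ modulo $k-\ell$. Then return fewer than $k-\ell$ vertices from the first part of the switch, outside its ends, to $K^*$, so that the order of the switch becomes congruent to $\ell$ too. Counting vertices around the cycles gives
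\[n\equiv\sum_{P}(|V(P)|-\ell)\pmod{k-\ell},\]
where $P$ runs over the pieces. Since $k-\ell$ divides $n$, the order of $K^*$ is also congruent to $\ell$. So Lemmas~\ref{lem:flex} and~\ref{lem:chain} provide the required paths, and part~(a) follows.

Under the assumption of part~(b), we have
\[g(y^*)\leq r\leq\exp\Big(\frac{(k-2\ell)^2}{7k}\Big)\leq\frac1{40}\exp\Big(\frac{(k-2\ell-2)^2}{6k}\Big)=\frac1{40p}.\]
So no colour is dropped, and by Claim~\ref{cla:join} the cycles have distinct colours. Theorem~\ref{thm:main} is proved.

\end{document}
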